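\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}{\Large\bf Density of states of the L\'evy Rosenzweig--Porter model\\ to all orders in $1/N$}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf We prove that the mean density of states of L\'evy and L\'evy Rosenzweig--Porter matrices has an asymptotic expansion in integer powers of $1/N$, for every tail exponent $0<\mu<2$, and we compute the $1/N$ term explicitly. The leading term is the supersymmetric saddle-point formula of Safonova, Feigel'man and Kravtsov. The expansion holds at fixed energy, without smoothing, and uniformly across the ergodic transition. When the diagonal disorder is very weak or absent, a shrinking window at the band centre is excluded. There the expansion holds after smoothing over $N^\varepsilon$ level spacings.}

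\tableofcontents

\section{Introduction}

Disordered many-body systems can have eigenstates that are extended in Hilbert space but occupy a vanishing fraction of it. The Rosenzweig--Porter (RP) ensemble, a random diagonal matrix weakly coupled by a full Gaussian one, is the simplest model with such a phase \cite{RP,KKCA}. Effective couplings between many-body configurations are broadly distributed, which motivates the L\'evy-RP ensemble \cite{BT}. Its couplings have a power-law tail with exponent $\mu$ and typical size $N^{-\gamma/\mu}$. It has ergodic, fractal and localized phases, and it contains the L\'evy matrices \cite{CB} as a special case. Its transitions are studied by finite-size scaling, so one needs to know how accurate the large-$N$ formulas are.

Safonova, Feigel'man and Kravtsov \cite{SFK} obtained the mean density of states (DoS) $\rho(E)$ of this ensemble from the saddle point of a functional supersymmetric integral of the type introduced in \cite{MF}. Their formula involves the disorder strength $W$ and the size $N$ only through $\xi=N^{(1-\gamma)/\mu}/W$. They argued that its error is of order $1/N$ and compared it with numerical diagonalization, but did not analyse the fluctuations around the saddle point.

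On the rigorous side, weak convergence of the mean spectral measure was proved for L\'evy matrices in \cite{BAG}, and with an independent diagonal at $\gamma=1$ in \cite{BDG}. For L\'evy matrices there are also local laws on intermediate scales \cite{BG,ALY}, GOE statistics in certain energy ranges \cite{ALY}, central limit theorems \cite{BGM} and results on the mobility edge \cite{ABL}. Later work on the L\'evy-RP model treats correlation functions \cite{LT,SLF}. Corrections of order $1/N$ have been computed with replicas for models on sparse graphs \cite{Fer,MPL}. For L\'evy entries we know of no earlier proof of a $1/N$ error bound for the DoS, and of no formula for the correction.

We show that, with energies measured in units of the band width,
\begin{equation}\label{intro}
\rho(E)=\rho_0(E;\xi)+\frac{\rho_1(E;\xi)}{N}+\dots+\frac{\rho_{P-1}(E;\xi)}{N^{P-1}}+O(N^{-P})
\end{equation}
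for every $P$. Here $\rho_0$ is the result of \cite{SFK}, all coefficients are smooth in $E$, and $\rho_1$ is explicit. For fixed $W>0$ and $\gamma>1-\mu/2$, Eq.~\eqref{intro} holds at all bounded energies. This range covers the fractal and localized phases, the ergodic transition and part of the ergodic phase. For smaller $\gamma$, and for pure L\'evy matrices, it holds at bounded energies with $|E|\ge N^{-(2-\mu)/4+\varepsilon}$.

The proof replaces the functional integral by a recursion for the moments of the fluctuating field. The recursion comes from removing one site at a time, as in the higher-order cavity expansions for spin glasses \cite{Bar}. We treat supersymmetric integrals by dimensional reduction, in the spirit of \cite{KLP}, and use the fractional resolvent moments of \cite{BAG,BG}. To reach the real axis at weak disorder we dilate the large matrix elements, an idea related to the vector-field method for Wegner estimates \cite{HK}.

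Section~\ref{sec:main} contains the derivation and ends with the precise theorem. Section~\ref{sec:scaling} gives its consequences for scaling, Section~\ref{sec:limits} evaluates the correction in limiting cases, and Section~\ref{sec:concl} concludes.

\section{Expansion of the density of states}\label{sec:main}

\subsection{Definitions}

Let $H=H^{(1)}+H^{(2)}$ be real symmetric of size $N$. The matrix $H^{(1)}$ is diagonal, with independent centred Gaussian entries of variance $W^2$. The entries $H^{(2)}_{ij}$, $i\le j$, are independent of these and of each other, with
\[
\E\, e^{ikH^{(2)}_{ij}}=e^{-\kappa|k|^\mu/N},\qquad 0<\mu<2 .
\]
The model of \cite{SFK} has $\kappa=N^{1-\gamma}$. We divide $H$ by the band width $\max(W,\kappa^{1/\mu})$, so that from now on $\max(\kappa,W)=1$. The pair $(\kappa,W)$ is then determined by $\xi=\kappa^{1/\mu}/W$. Pure L\'evy matrices have $W=0$. Put
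\[
\alpha=\mu/2,\qquad \zeta=\eta-iE,\qquad M=(\zeta+iH)^{-1},\qquad m(\zeta)=N^{-1}\E\tr M .
\]
Then $\pi^{-1}\re m$ is the DoS smoothed with a Lorentzian of width $\eta$.

Fix $E_0<\infty$ and $0<\varepsilon<1/2$. All estimates are uniform on the compact set
\[
\cK=\{\max(\kappa,W)=1,\ |E|\le E_0,\ 0\le\eta\le1\}.
\]
Constants $c,C$ may depend on $\mu,E_0,\varepsilon$ and on fixed integers such as the order of the expansion. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$.

For $q\ge0$ write $u=q^\alpha$, and set
\[
w(q)=e^{-\zeta q-W^2q^2/2-fu},\qquad I_j=\int_0^\infty u^jw\,\frac{dq}{q},\qquad J_j=\int_0^\infty u^jw\,dq .
\]
In this notation the result of \cite{SFK}, whose $f_\mu$ is $2^{-\alpha}f$, reads
\begin{equation}\label{saddle}
f=gI_1,\qquad g=\frac{2^\mu\kappa}{\mathrm B(\frac12,\alpha)},\qquad \rho_0=\frac1\pi\re J_0\Big|_{\eta=0}.
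\end{equation}
The corrections involve
\begin{equation}\label{beta}
\beta=gI_2,\qquad c_l=(-1)^l\frac{(1-\alpha)_l}{(1+\alpha)_l}\quad(l\ge0),
\end{equation}
where $(x)_l$ is the rising factorial. Note that $c_0=1$, that $|c_l|\le|c_1|<1$ for $l\ge1$, and that $c_l=O(l^{-\mu})$.

Let $\nu(dh)\propto|h|^{-1-\mu}dh$ be normalized by the first identity below. Averaging it over a Gaussian $k$ and continuing analytically gives the second:
\begin{equation}\label{levy}
\int(1-\cos hk)\,\nu(dh)=|k|^\mu,\qquad \kappa\int(1-e^{-h^2z})\,\nu(dh)=\bar g z^\alpha\quad(\re z\ge0),
\end{equation}
with $\bar g=g\Gamma(\alpha)$. Finally, $S$ denotes the positive stable variable with $\E e^{-qS}=e^{-u}$. It has a bounded density and negative moments of all orders.

\subsection{The saddle point and its stability}

Put $f=\bar gy$. Equation \eqref{saddle} follows from $y=\varphi(y)$, where $\varphi=I_1/\Gamma(\alpha)$ is regarded as a function of $y$. Let $\cS=\{y\ne0:|\arg y|\le\pi\alpha/2\}$.

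\begin{lemma}\label{lem:saddle}
At each point of $\cK$ the map $\varphi$ has a unique fixed point $y\in\cS$, which is continuous on $\cK$. Moreover $|\beta|\le1$ and $|1+c_l\beta|\ge c$ for all $l\ge0$. On each compact subset of $\cS$ we have $|Y-\varphi(Y)|\ge c|Y-y|$.
\end{lemma}

\begin{proof}
With $\omega=(\bar gy)^{1/\alpha}$ we have
\[
\varphi(y)=\E\,(\zeta+iH^{(1)}_{11}+\omega S)^{-\alpha}.
\]
This extends to $\eta=0$ by dominated convergence, because $\alpha<1$. Hence $\varphi$ maps $\cS$ into itself, and $|\varphi|\ge\cos(\pi\alpha/2)\,\E|\zeta+iH^{(1)}_{11}+\omega S|^{-\alpha}$.

For $\eta>0$, Brouwer's theorem gives a fixed point with $|y|\le\eta^{-\alpha}$. The integral $I_1$ shows that any fixed point satisfies $|y|\le C$ if $W=1$, and $|y|\le C/\re y$ if $\kappa=1$. Thus $|y|\le C$ in both cases, and the lower bound on $|\varphi|$ gives $|y|\ge c$. Taking limits yields a fixed point at $\eta=0$.

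If $\kappa=0$, then $\varphi$ is constant and $\beta=0$. Let $\kappa>0$. If $\arg y=\pm\pi\alpha/2$, then $\omega=\pm i|\omega|$, and for large $S$ the averaged quantity has an argument of the opposite sign. Its mean cannot lie on the same boundary ray as $y$. So every fixed point is interior.

On the interior of $\cS$, the map $\varphi$ is a nonconstant holomorphic self-map. It is not the identity, since it vanishes at infinity. By the Schwarz lemma the fixed point is unique, and $\varphi'(y)=-\beta$ satisfies $|\beta|\le1$ and $\beta\ne-1$. Continuity and the uniform bounds follow by compactness.
\end{proof}

\subsection{Supersymmetric integrals}

An invariant function of supervectors $\phi_1,\dots,\phi_k$ depends only on the products $Q_{ab}=\phi_a\cdot\phi_b$. We take this as the definition: a function of the $\phi_a$ is an ordinary function of a real positive semidefinite matrix $Q$. We write $q_\phi=\phi\cdot\phi$, $u_\phi=q_\phi^\alpha$ and $q_a=Q_{aa}$.

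Let $\|\Phi\|$ be the infimum of the total variation of complex measures $\varpi$ such that
\[
\Phi(Q)=\int e^{-\tr BQ}\,\varpi(dB),\qquad B=B^T,\quad \re B\ge0 .
\]
This norm is submultiplicative and dominates $\sup|\Phi|$. It is invariant under rescaling any $\phi_a$, and it does not increase when two arguments are identified. The function $e^{-\tr BQ}$ has norm at most one, so Cauchy's formula bounds the norms of its $B$-derivatives in the region $\re B>0$.

The superintegral $\cI_\psi$ over one argument $\psi$ replaces $B$ by its Schur complement:
\[
\cI_\psi e^{-\tr BQ}=\exp\Big(-\sum_{a,b\ne\psi}\big(B_{ab}-B_{a\psi}B_{\psi b}/B_{\psi\psi}\big)Q_{ab}\Big).
\]
We extend it linearly to \emph{damped} functions $\Phi=\E[e^{-\sigma q_\psi}\Phi_\sigma]$, where $\sigma>0$ is random and $\E\,\sigma^{-d}\|\Phi_\sigma\|<\infty$ for all $d\ge0$. The extension does not depend on the representation. Indeed, realize the other arguments as vectors in $\mathbb R^{2r}$. Gaussian integration gives
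\begin{equation}\label{reduction}
\cI_\psi\Phi=(-\partial_s)^r\Big|_{s=0^+}\int_{\mathbb R^{2r}}\frac{d\psi}{\pi^r}\,\Phi\big(Q_{a\psi}=\phi_a\cdot\psi,\ Q_{\psi\psi}=|\psi|^2+s\big).
\end{equation}
Schur complements preserve the condition $\re B\ge0$, so $\|\cI_\psi\Phi\|\le\E\|\Phi_\sigma\|$. They can be taken in any order, so superintegrals commute. Factors independent of $\psi$ can be pulled out.

We write $\Phi=\cO(x)$ if there are constants $C,d$ such that
\[
\|\Phi e^{-\sigma\tr Q}\|\le Cx\sigma^{-d}\qquad(0<\sigma\le1).
\]
Such bounds multiply. For a function of one argument they imply $|\Phi(q)|\le Cx(1+q)^d$. For a function $k$ on $[-1,1]$ put
\[
\hat k(\phi,\psi)=u_\phi u_\psi\,k\Big(\frac{\phi\cdot\psi}{\sqrt{q_\phi q_\psi}}\Big).
\]
Averaging over the hopping produces the interaction
\[
V(\phi,\psi)=\kappa|2\phi\cdot\psi|^\mu=g\hat k_0,\qquad k_0(x)=\mathrm B(\tfrac12,\alpha)|x|^\mu .
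\]

\begin{lemma}\label{lem:norm}
We have $\|ue^{-\sigma q}\|\le C\sigma^{-\alpha}$ for all $\sigma>0$, as well as $\hat k=\cO(\|k\|_{C^4})$ and $V=\cO(1)$. There is $\epsilon_0>0$ such that, for $0\le t\le1$,
\begin{equation}\label{weight}
e^{-W^2q^2/2-tfu}=h_t(q)\,\E e^{-(\epsilon_0t)^{1/\alpha}Sq},\qquad\|h_t\|\le C .
\end{equation}
The last statement also holds with $\bar gY$ in place of $f$, for $Y$ in a compact subset of $\cS$.
\end{lemma}

\begin{proof}
A $C^4$ function of at most three entries of $Q$, supported in a fixed box, is an absolutely convergent Fourier integral. Its norm is therefore bounded by a constant times its $C^4$ norm.

Extend $k$ to a compactly supported function. Cut $\hat ke^{-\sigma\tr Q}$ smoothly into pieces with $q_a\sim2^{i_a}$, $i_a\in\mathbb Z$, and rescale each piece to $q_a\sim1$. The pieces have norms at most $C\|k\|_{C^4}\prod_a2^{\alpha i_a}e^{-c\sigma2^{i_a}}$, and these sum to at most $C\|k\|_{C^4}\sigma^{-\mu}$. The same argument treats $ue^{-\sigma q}$.

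Next, $h_t=\exp(-W^2q^2/2-t(f-\epsilon_0)u)$. If $W=1$, apply the argument to $h_t-e^{-q}$. If $\kappa=1$, take $2\epsilon_0\le\re f$, discard the Gaussian factor, which has norm one, scale $t$ away and do the same.

Finally, Cauchy's formula gives $\|(1-\cos2hQ_{12})e^{-\sigma\tr Q}\|\le C\min(1,h^2/\sigma^2)$. Integration against $\nu$ gives $V=\cO(1)$.
\end{proof}

By \eqref{weight} at $t=1$, the single-site average $\int_\psi\Phi:=\cI_\psi[w(q_\psi)\Phi]$ maps $\cO(x)$ to $\cO(x)$. Equation \eqref{reduction} with $r=1$ gives
\begin{equation}\label{radial}
\int_\psi u_\psi^j=\delta_{j0},\qquad\int_\psi V(\phi,\psi)\,u_\psi^j=gI_{j+1}u_\phi\qquad(j\ge0).
\end{equation}

\subsection{The propagator of the fluctuations}

Kernels act on functions through $\int_\psi$, and $\circ$ denotes their composition. Put
\[
\tilde V(\phi,\psi)=V(\phi,\psi)-fu_\phi .
\]
The saddle-point equation states that $\tilde V1=0$.

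\begin{lemma}\label{lem:prop}
There is a kernel $\Pi=\cO(1)$ such that
\begin{equation}\label{dyson}
\Pi+\Pi\circ\tilde V=\tilde V,\qquad\Pi1=0,\qquad\Pi u^j=\frac{gI_{j+1}}{1+\beta}\,u\quad(j\ge1).
\end{equation}
The kernel $\cG=\Pi\circ V$ satisfies $\cG1=f\beta u/(1+\beta)$ and $\cG(\phi,\phi)=vu_\phi^2$, where
\begin{equation}\label{v}
v=g\Big[\frac{1-(1+\beta)^{-2}}{\alpha}+\frac{\beta}{1+\beta}-\sum_{l\ge1}\frac{\beta c_l^2}{l(l+1)(1+\beta c_l)}\Big]-\frac{f^2}{(1+\beta)^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Angular operator.} Let $\mathcal X$ be the space of even absolutely continuous functions on $[-1,1]$ with finite norm $|k(0)|+\int_0^{2\pi}|k'(\cos\vartheta)|\,d\vartheta$. It contains $k_0$, and even polynomials are dense in it. For $k\in\mathcal X$ and two arguments $\phi,\chi$ at angle $\theta$, the integral in \eqref{reduction} for $\hat k\circ V$, with $r=1$, is
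\[
gu_\phi u_\chi\int_s^\infty dq\,w(q)\,q^\mu\varrho^\mu\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,k(\varrho\cos\vartheta)\,k_0(\cos(\vartheta-\theta)),\qquad\varrho^2=1-\frac sq .
\]
The mean of $\mathbf 1_{\varrho>|x|}(\varrho^2-x^2)^{-1/2}$ over $\varrho\in[\varrho_0,1]$, $\varrho_0\ge1/2$, is at most $C(1-x^2)^{-1/2}$. Hence the difference quotients of the angular integral at $\varrho=1$ are uniformly bounded functionals on $\mathcal X$. They converge on polynomials, and therefore on $\mathcal X$. By dominated convergence in $q$, whenever $\hat k=\cO(1)$,
\begin{equation}\label{T}
\hat k\circ V=\beta\,\widehat{Tk},\qquad Tk(\cos\theta)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\big(\alpha k+\tfrac12xk'\big)(\cos\vartheta)\,k_0(\cos(\vartheta-\theta)).
\end{equation}

\emph{Spectrum.} Define polynomials by
\[
Z_0(\cos\vartheta)=\cos2\vartheta,\qquad Z_l(\cos\vartheta)=\frac{\cos(2l+2)\vartheta}{l+1}-\frac{\cos2l\vartheta}{l}\quad(l\ge1).
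\]
They satisfy $Z_l'(\cos\vartheta)=4\cos(2l+1)\vartheta$. The classical Fourier series of $|\cos\vartheta|^\mu$ reads
\[
k_0(\cos\vartheta)=t_0+2\sum_{l\ge1}t_l\cos2l\vartheta,\qquad t_l=\frac{(-1)^l(-\alpha)_l}{\alpha(1+\alpha)_l},
\]
and $(l+1+\alpha)t_{l+1}=(\alpha-l)t_l=c_l$. Substitution gives
\begin{equation}\label{spectrum}
T1=1,\qquad TZ_0=Z_0+\frac1\alpha,\qquad TZ_l=c_lZ_l\ \ (l\ge1),\qquad k_0=\frac1\alpha+\sum_{l\ge0}c_lZ_l .
\end{equation}
In particular $T$ convolves $k'(\cos\vartheta)$ with the integrable function $\frac12k_0'(\cos\vartheta)$, so it is bounded on $\mathcal X$. By \eqref{spectrum}, the equation $(1+\beta T)k_*=k_0$ is solved by
\[
k_*=\frac1{\alpha(1+\beta)^2}+\sum_{l\ge0}\frac{c_l}{1+\beta c_l}Z_l .
\]

\emph{Bounds.} We check that $k_*\in\mathcal X$ and $\hat k_*=\cO(1)$. The kernels $\widehat{T^jk_0}$ do not depend on the point of $\cK$. Applying \eqref{T} at one point with $\beta\ne0$, such as $\kappa=\zeta=1$, $W=0$, shows inductively that each is $\cO(1)$. In the difference $k_*-\sum_{j<j_0}(-\beta T)^jk_0$, the coefficient of $Z_l$ is $O(l^{-(j_0+1)\mu})$ by Lemma~\ref{lem:saddle}. Markov's polynomial inequality gives $\|Z_l\|_{C^4}\le Cl^8$ for $l\ge1$. So for $j_0\mu\ge9$ the difference is bounded in $C^4$, and Lemma~\ref{lem:norm} applies. This also shows that $\hat k_*$ is holomorphic in $\beta$ away from the points $-1/c_l$.

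\emph{Centring.} The kernel $\Pi_0=g\hat k_*$ solves $\Pi_0+\Pi_0\circ V=V$, so $\Pi_0u=\beta u/(1+\beta)$ by \eqref{radial}. A second use of \eqref{radial} shows that
\[
\Pi(\phi,\psi)=\Pi_0(\phi,\psi)-\frac{f}{1+\beta}\,u_\phi+\frac{f^2}{(1+\beta)^2}\,u_\phi u_\psi
\]
solves the first equation in \eqref{dyson}. Applying that equation to $1$ and to $u^j$ gives the other two. Finally $\cG1=f\Pi u$ and $\cG=V-\Pi_0-f^2(1+\beta)^{-2}u_\phi u_\psi$. The values $Z_0(1)=1$ and $Z_l(1)=-1/(l(l+1))$ give \eqref{v}.
\end{proof}

\subsection{Smallness of the fluctuations}

Until Section~\ref{sec:real} we assume $\eta\ge N^{-1+\varepsilon}$. Here $H$ and $M$ refer to the $n\times n$ corner of the matrix, with $N-n$ bounded. Attach an argument $\psi_j$ to each site and define
\[
[\Phi]_H=\cI_{\psi_1}\cdots\cI_{\psi_n}\Big(\Phi\,e^{-\sum_{jl}(\zeta+iH)_{jl}\psi_j\cdot\psi_l}\Big).
\]
For a real matrix $A$ with $n$ rows, the Schur complement rule gives
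\begin{equation}\label{source}
\big[e^{-2i\sum_{jb}A_{jb}\psi_j\cdot\phi_b}\big]_H=e^{-\tr A^TMAQ}.
\end{equation}
With $|M|=(M^*M)^{1/2}$, put
\[
Y=\frac1N\sum_jM_{jj}^\alpha,\qquad U=1+\frac1N\tr|M|,\qquad\Delta(\phi)=\frac1N\sum_jV(\phi,\psi_j)-\bar gYu_\phi .
\]
The next estimate is deterministic.

\begin{lemma}\label{lem:key}
For all $a\in\mathbb R^n$ and $\sigma_0,\dots,\sigma_r>0$,
\[
\Big\|e^{-\sum_{b=0}^r\sigma_bq_b}\Big[e^{-2i\sum_ja_j\psi_j\cdot\phi_0}\prod_{b=1}^r\Delta(\phi_b)\Big]_H\Big\|\le C_r\big(U(N\eta)^{-\mu/40}\big)^r\prod_{b=1}^r\sigma_b^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By rescaling we may take all $\sigma_b=1$. By \eqref{levy},
\[
\Delta(\phi_b)=-\frac\kappa N\sum_j\int\nu(dh)\big(\cos(2h\,\psi_j\cdot\phi_b)-e^{-h^2M_{jj}q_b}\big).
\]
Let $s_j=(1+|M|_{jj})^{1/2}$, so that $N^{-1}\sum_js_j^2\le U$, and let $R=(N\eta)^{1/40}$. Split each integral into a large part, $|h|>R/s_j$, and a small part.

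A large part has total mass at most $CUR^{-\mu}$. Its integrand consists of source factors as in \eqref{source} and of factors of norm at most one. We collect all these sources, together with $a$, in a real matrix $A$. It remains to bound a product of $r'$ small parts uniformly in $A$.

In a small part put $h=x_b/s_{j}$ with $j=j_b$. The measure becomes $s_j^\mu\nu(dx_b)\le s_j^2\nu(dx_b)$, restricted to $|x_b|\le R$. The integrand is half the symmetric second difference, at $p_b=0,\pm x_b$, of
\[
\exp\big(-2ip_b\,\psi_j\cdot\phi_b/s_j-(x_b^2-p_b^2)M_{jj}q_b/s_j^2\big).
\]
After applying \eqref{source}, we must therefore bound
\begin{equation}\label{tobound}
\prod_bx_b^2\ \sup_{|p_b|\le|x_b|}\Big\|\prod_b\partial_{p_b}^2\,e^{-\tr(1+\Sigma)Q}\Big\| .
\end{equation}
Here $\Sigma$ is $(A,A')^TM(A,A')$ plus the diagonal terms $(x_b^2-p_b^2)M_{j_bj_b}/s_{j_b}^2$, and $A'$ has columns $p_be_{j_b}/s_{j_b}$. The diagonal of $\Sigma$ does not depend on $p$.

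Let $\Omega_A=1+A^T(\re M)A$ and $\Omega=\Omega_A\oplus1$. Since $\re M\ge0$ and $A'^T(\re M)A'\le rR^2$, the triangle inequality for the quadratic form $\re M$ gives $1+\re\Sigma\ge cR^{-2}\Omega$. By Cauchy's formula, each derivative of the exponential with respect to $\tilde\Sigma=\Omega^{-1/2}\Sigma\Omega^{-1/2}$ costs at most $CR^2$. Put
\[
z_j=\frac{|\Omega_A^{-1/2}A^TMe_j|}{s_j},\qquad z_{jl}=\frac{|M_{jl}|}{s_js_l}.
\]
In matrix norm, with $b,b'$ labelling distinct small parts,
\[
|\partial_{p_b}\tilde\Sigma|\le C\Big(z_{j_b}+R\sum_{b'\ne b}z_{j_bj_{b'}}\Big),\qquad|\partial_{p_b}\partial_{p_{b'}}\tilde\Sigma|\le Cz_{j_bj_{b'}},\qquad\partial_{p_b}^2\tilde\Sigma=0,
\]
and third derivatives vanish. The chain rule bounds the supremum in \eqref{tobound} by $CR^{6r'}$ times a finite sum of monomials in the $z$'s. Every index $j_b$ occurs in every monomial, and the power of $z_{j_b}$ is at most two.

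Since $M$ is normal, $z_{jl}\le1$. The Ward identity $MM^*=\eta^{-1}\re M$ gives
\begin{equation}\label{ward}
\frac1N\sum_js_j^2z_j^2\le\frac{r+1}{N\eta},\qquad\frac1N\sum_js_j^2z_{jl}^2\le\frac1{N\eta}.
\end{equation}
Regard the factors $z_{j_bj_{b'}}$ of a monomial as edges of a graph on the labels $b$. Delete edges until a forest remains whose trees are of two kinds. A tree of the first kind has exactly one vertex carrying a factor $z_{j_b}$, which we take as its root. A tree of the second kind has no such vertex and at least two vertices.

Now sum over the indices with weights $s_j^2/N$, starting from the leaves. By \eqref{ward} and Cauchy--Schwarz, each sum gives at most $CU(N\eta)^{-1/2}$. The exception is the root of a tree of the second kind, which gives $U$. At most $r'/2$ vertices are such roots. Each $x_b$-integral adds a factor at most $CR^2$. The small parts are thus bounded by $(CR^8U(N\eta)^{-1/4})^{r'}$. Both $R^8(N\eta)^{-1/4}$ and $R^{-\mu}$ are at most $(N\eta)^{-\mu/40}$.
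\end{proof}

\begin{lemma}\label{lem:conc}
Let $\lambda=N^{-\varepsilon\mu/320}$. With overwhelming probability $U\le\lambda^{-4}$ and $|Y-y|\le\lambda$.
\end{lemma}

\begin{proof}
Put $Z=N^{-1}\re\tr M$ and $X=(Y,Z,U)\in\cS\times\mathbb R^2$.

\emph{Step 1: $\eta=1$.} Here $cZ\le|Y|\le1$ and $U\le2$. Jensen's inequality gives $\re M_{jj}\ge(1+|(H-E)e_j|^2)^{-1}$, and $|He_j|^2$ is tight by \eqref{levy}. Hence $\E Z\ge c$. Changing one row and its column alters $Z$ by $O(1/N)$, by interlacing. The bounded differences inequality then gives $Z\ge c/2$ with overwhelming probability. Fix $c_*>0$ such that $|y|\in[c_*,1/c_*]$ on $\cK$, and such that the same holds for $|Y|$ on this event. Let
\[
\mathcal D=\{X:\ c_*/2\le|Y|\le2/c_*,\ U\le\lambda^{-4}\}.
\]

\emph{Step 2: removing a site.} A prime refers to the matrix without site $n$, and $\E'$ is the expectation given $H'$. We have $M_{jj}-M'_{jj}=M_{jn}^2/M_{nn}$, so $\sum_{j<n}|M_{jj}-M'_{jj}|\le1/\eta$ by the Ward identity. H\"older continuity of $z^\alpha$, together with interlacing for $Z$ and $U$, gives
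\begin{equation}\label{XX}
|X-X'|\le C(N\eta)^{-\alpha}\le C\lambda^4 .
\end{equation}
For $s\in\{\alpha,1\}$, the Schur formula for $M_{nn}$ and \eqref{source} give
\begin{equation}\label{onesite}
\E'M_{nn}^s=\frac1{\Gamma(s)}\int_0^\infty dq\,q^{s-1}e^{-\zeta q-W^2q^2/2-\kappa u^2/N-\bar gY'u}\,[e^{-\Delta'(\phi)}]_{H'},\qquad q=q_\phi .
\end{equation}
Suppose that $X'$ lies within distance $\lambda$ of $\mathcal D$. Expand $e^{-\Delta'}$ to order $L$ with the integral remainder. For $0\le\tau\le1$ there is a stable random vector $a$ such that
\begin{equation}\label{partial}
e^{-\tau N^{-1}\sum_jV(\phi,\psi_j)}=\E_ae^{-2i\sum_ja_j\psi_j\cdot\phi}.
\end{equation}
Thus Lemma~\ref{lem:key} applies to every term, including the remainder. We identify all arguments and take $\sigma_b=1/q$, so each factor $\Delta'$ costs $C\lambda^4u$. By \eqref{weight}, the terms of orders $1,\dots,L-1$ contribute $O(\lambda^4)$. The remainder contributes at most
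\begin{equation}\label{scalarrem}
C\lambda^{4L}\int_0^\infty dq\,q^{s-1}e^{-\eta q}\int_0^1d\tau\,(1-\tau)^{L-1}u^Le^{-\epsilon_0(1-\tau)u}\le\frac{C\lambda^{4L}}{\eta},
\end{equation}
which is $O(\lambda^4)$ for large $L$. Since $M_{nn}^\alpha\in\cS$, its modulus is bounded by a constant times its real part. We obtain
\begin{equation}\label{cond}
\E'M_{nn}^\alpha=\varphi(Y')+O(\lambda^4),\qquad\E'\big(|M_{nn}|^\alpha+\re M_{nn}\big)\le C .
\end{equation}

\emph{Step 3: forbidden regions.} Let $\mathcal A$ be either $\mathcal D\cap\{|Y-y|\ge\lambda\}$ or $\mathcal D\cap\{Z\ge1/\lambda\}$. Fix an integer $K$, and let $\mathcal A_i$ be the closed neighbourhood of $\mathcal A$ of radius $i\lambda/(2K)$. We claim that
\begin{equation}\label{nested}
\Prob(X\in\mathcal A_i)\le C_K\lambda\,\Prob(X\in\mathcal A_{i+1})\qquad(0\le i<K).
\end{equation}
In the first case take a cutoff $0\le\chi\le1$ that equals one on $\mathcal A_i$, vanishes outside $\mathcal A_{i+1/2}$ and has Lipschitz constant $C/\lambda$. By Lemma~\ref{lem:saddle}, $F=\chi/(Y-\varphi(Y))$ is bounded by $C/\lambda$ and has Lipschitz constant $C/\lambda^2$. By permutation symmetry,
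\[
\Prob(X\in\mathcal A_i)\le\E\chi(X)=\E\Big[\Big(\frac nNM_{nn}^\alpha-\varphi(Y)\Big)F(X)\Big].
\]
Replace $X$ by $X'$ using \eqref{XX}, and then apply \eqref{cond}. All terms vanish unless $X'\in\mathcal A_{i+3/4}$, which implies $X\in\mathcal A_{i+1}$. The result is at most $C\lambda^2\,\Prob(X\in\mathcal A_{i+1})$. In the second case
\[
\Prob(X\in\mathcal A_i)\le2\lambda\,\E[Z\mathbf 1_{X\in\mathcal A_i}]\le2\lambda\,\E[\re M_{nn}\,\mathbf 1_{X'\in\mathcal A_{i+1/2}}],
\]
and \eqref{cond} applies again. Iterating \eqref{nested} gives $\Prob(X\in\mathcal A)\le C_K\lambda^K$ for every $K$.

\emph{Step 4: continuity.} Lower $\eta$ from $1$ along a grid of mesh $N^{-4}$. With overwhelming probability $X$ avoids both regions $\mathcal A$ at all grid points, and $X\in\mathcal D$ at $\eta=1$. As long as $X\in\mathcal D$, we then have $|Y-y|<\lambda$ and $Z<1/\lambda$. In one step $Y$ and $Z$ change by $o(1)$. Also $|\eta+ix|^{-1}\le C+C\int_\eta^1(t^2+x^2)^{-1}dt$, so at the next grid point
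\[
U\le C+C\int_\eta^1Z(t)\,\frac{dt}t\le C\lambda^{-1}\ln N\le\lambda^{-4}.
\]
Hence $X$ stays in $\mathcal D$ along the whole grid.
\end{proof}

Define the averaged bracket and the fluctuating field by
\[
\langle\Phi\rangle_n=\E[\Phi]_H,\qquad\delta_n(\phi)=\frac1N\sum_{j\le n}\tilde V(\phi,\psi_j)=\Delta(\phi)+\bar g\Big(Y-\frac nNy\Big)u_\phi .
\]
We always have $U+|Y|\le CN$. Therefore Lemmas~\ref{lem:norm}, \ref{lem:key} and \ref{lem:conc} give, for every deterministic $a$,
\begin{equation}\label{apriori}
\Big\|e^{-\sum_{b=0}^r\sigma_bq_b}\Big\langle e^{-2i\sum_ja_j\psi_j\cdot\phi_0}\prod_{b=1}^r\delta_n(\phi_b)\Big\rangle_n\Big\|\le C_r\lambda^r\prod_{b=1}^r\sigma_b^{-\alpha}.
\end{equation}
The gain per field is only a small power of $N$. This suffices, because we use it only to discard terms with very many fields.

\subsection{The recursion in $1/N$}

Average over the last row of $H$ and write $\psi=\psi_n$, $\delta=\delta_{n-1}$. This gives the exact identity
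\begin{equation}\label{cavity}
\langle\Phi\rangle_n=\cI_\psi\Big(we^{-\Theta_n/N}\big\langle\Phi\,e^{-\delta(\psi)}\big\rangle_{n-1}\Big),\qquad\Theta_n=\kappa u_\psi^2-(N-n+1)fu_\psi .
\end{equation}

\begin{lemma}\label{lem:cavity}
Let $\Phi$ be an $\cO(1)$ function of $\psi$ and of external arguments, multiplied by finitely many fields $\delta(\phi_b)$. For every $D$, both exponentials in \eqref{cavity} can be replaced by Taylor polynomials of sufficiently high fixed degree, with error $\cO(N^{-D})$.
\end{lemma}

\begin{proof}
Up to a constant, the remainder of order $L$ in $\delta(\psi)$ carries the factor
\[
\int_0^1d\tau\,(1-\tau)^{L-1}\delta(\psi)^L\,we^{-\Theta_n/N-\tau\delta(\psi)}.
\]
Put $t=(1-\tau)(n-1)/N$. By \eqref{weight} and \eqref{partial},
\[
we^{-\Theta_n/N-\tau\delta(\psi)}=\big(e^{iEq-\kappa u^2/N}h_t\big)\,e^{-\eta q}\ \E_Se^{-(\epsilon_0t)^{1/\alpha}Sq}\ \E_ae^{-2i\sum_ja_j\psi_j\cdot\psi},
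\]
and the first factor has bounded norm.

Apply \eqref{apriori}, sharing the damping $(\epsilon_0t)^{1/\alpha}S$ equally among $L-1$ of the fields $\delta(\psi)$. After averaging over $S$ this costs $C_Lt^{-(L-1)}$, which is cancelled by $(1-\tau)^{L-1}$. Share the damping $\eta$ among the last field, the source, the $\cO(1)$ function and $\cI_\psi$ itself. This costs $\eta^{-d}$ with $d$ independent of $L$. The remainder is therefore $\cO(\lambda^LN^d)$, and we take $L$ large.

The remainder of order $L$ in $\Theta_n/N$ is $\cO(N^{-L})$. Indeed, $\Theta_n=\cO(1)$, and $we^{-\tau\Theta_n/N}$ equals \eqref{weight} with $t\ge1/2$, times a factor of norm at most one.
\end{proof}

Consider the moments $\mathcal C_n^{(r)}=\langle\delta_n(\phi_1)\cdots\delta_n(\phi_r)\rangle_n$. By \eqref{dyson},
\[
\delta_n(\phi_1)=\frac1N\sum_{j\le n}\Pi(\phi_1,\psi_j)+(\Pi\delta_n)(\phi_1).
\]
Inside $\mathcal C_n^{(r)}$, permutation symmetry replaces the sum by $n$ times its last term. Lemma~\ref{lem:cavity} now gives the recursion
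\begin{multline}\label{loop}
\mathcal C_n^{(r)}\simeq\int_\psi\Big\langle\Big\{\frac nN\Pi(\phi_1,\psi)+\frac1N(\Pi\circ\tilde V)(\phi_1,\psi)+(\Pi\delta)(\phi_1)\Big\}\\
\times e^{-\delta(\psi)-\Theta_n/N}\prod_{b=2}^r\Big\{\delta(\phi_b)+\frac1N\tilde V(\phi_b,\psi)\Big\}\Big\rangle_{n-1}.
\end{multline}
The sign $\simeq$ means that the exponential is Taylor expanded, with error $\cO(N^{-D})$.

Write $n/N=1-(N-n)/N$ and multiply out. Each term is $N^{-p}$ times a linear operation on some $\mathcal C_{n-1}^{(r')}$, and this operation preserves $\cO$-bounds. Among the terms with $p=0$, the one with $r'=r-1$ vanishes because $\Pi1=0$. The two with $r'=r$ cancel, because
\[
-\int_\psi\Pi(\phi_1,\psi)\delta(\psi)+(\Pi\delta)(\phi_1)\int_\psi1=0 .
\]
Terms with $p\ge1$ have $r'\ge r-1-p$. Hence every surviving term satisfies
\begin{equation}\label{grading}
r'+2p\ge r,\qquad r'+3p\ge r+1 .
\end{equation}

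Iterate \eqref{loop} $K$ times, leaving terms without fields as they are. The difference $N-n$ remains bounded. By \eqref{grading}, a term that still contains fields has $r'+3p\ge K$, where $p$ is now the accumulated power. By \eqref{apriori} it is $\cO(\lambda^{r'}N^{-p})=\cO(\lambda^K)$. The other terms are integer powers of $1/N$ with coefficients independent of $N$. Since $K$ is arbitrary, every $\mathcal C_n^{(r)}$ has an expansion to all orders, and it starts at a power $p\ge r/2$.

Finally, \eqref{onesite} with $s=1$ and $n=N$ gives
\begin{equation}\label{m}
m=\int_0^\infty dq\,we^{-\Theta_N/N}\langle e^{-\delta_{N-1}}\rangle_{N-1}.
\end{equation}
Expand the exponentials and bound the remainder as in \eqref{scalarrem}, now using \eqref{apriori}. For every $P$ we obtain
\begin{equation}\label{meso}
m=\sum_{p<P}N^{-p}m_p+O(N^{-P}),\qquad N^{-1+\varepsilon}\le\eta\le1,
\end{equation}
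with $m_0=J_0$. By uniqueness of asymptotic expansions at fixed $\zeta$, the $m_p$ do not depend on $P$ or $\varepsilon$.

It remains to check that the $m_p$ are smooth up to $\eta=0$. Each is a finite sum of integrals of products of $V$, $\Pi_0$ and powers of $u$, with prefactors polynomial in $\kappa$, $f$ and $(1+\beta)^{-1}$. Such a product $\Phi$ is homogeneous of some degree $j\mu$ in each argument $\psi$. Scale invariance and analytic continuation give
\[
\cI_\psi[e^{-\omega q}\Phi]=\omega^{-j\alpha}\cI_\psi[e^{-q}\Phi]\qquad(\re\omega>0).
\]
Writing $w$ as a superposition of exponentials, we find $\int_\psi\Phi=I_j\,\cI_\psi[e^{-q}\Phi]/\Gamma(j\alpha)$, where the factor $I_j/\Gamma(j\alpha)$ is read as $1$ for $j=0$.

Thus $m_p$ is a polynomial in $\kappa$, the $I_j$ and the $J_j$. Its coefficients are holomorphic in $\beta$ away from the points $-1/c_l$. Implicit differentiation of \eqref{saddle} gives
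\begin{equation}\label{deriv}
\partial_\zeta f=-\frac{gJ_1}{1+\beta},\qquad\partial_\zeta I_2=-J_2+\frac{gI_3J_1}{1+\beta},
\end{equation}
and similar formulas at higher orders. By Lemma~\ref{lem:saddle} and the bound $|w|\le Ce^{-\epsilon_0u}$, all $\zeta$-derivatives of $m_p$ are continuous on $\cK$.

\subsection{The first correction}

By \eqref{grading}, only terms with $r'+2p\le2$ contribute at order $1/N$. For $r=2$ there is one such term, and it gives
\[
N\mathcal C_n^{(2)}=\int_\psi\Pi(\phi_1,\psi)\tilde V(\phi_2,\psi)+\cO(N^{-1})=\cG(\phi_1,\phi_2)+\cO(N^{-1}).
\]
For $r=1$ we use this result together with $\Pi1=\tilde V1=0$. Up to $\cO(N^{-1})$,
\begin{align*}
N\mathcal C_{N-1}^{(1)}(\phi)&=\int_\psi\Pi(\phi,\psi)\Big(\tfrac12\cG(\psi,\psi)-\Theta_{N-1}-(\cG1)(\psi)\Big)\\
&=\Big[\frac{gI_3}{1+\beta}\Big(\frac v2-\kappa\Big)+\frac{2f\beta}{1+\beta}-\frac{f\beta^2}{(1+\beta)^2}\Big]u_\phi .
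\end{align*}
By \eqref{m}, $m_1$ is obtained by subtracting this from $\frac12vu^2-\Theta_N$ and integrating against $w\,dq$. With \eqref{deriv} the result is
\begin{equation}\label{m1}
m_1=\Big(\kappa-\frac v2\Big)\partial_\zeta I_2+\frac{fJ_1}{(1+\beta)^2}.
\end{equation}
This is a total derivative. Put $\ell(x)=\ln(1+x)-x$. Equations \eqref{v} and \eqref{deriv} give
\begin{equation}\label{F}
\boxed{\ m_1=\frac{\partial}{\partial\zeta}\Big[\kappa I_2-\frac{fI_1+\beta^2/\alpha}{2(1+\beta)}+\frac{\ell(\beta)}2-\sum_{l\ge1}\frac{\ell(c_l\beta)}{2l(l+1)}\Big]\ }
\end{equation}
The term $\kappa I_2$ comes from the diagonal of $H^{(2)}$. The sum comes from angular modes of the fluctuating field, which do not enter the saddle-point equation.

\subsection{Removal of the smoothing}\label{sec:real}

Fix $E$ and $0<\eta_*\le1/2$. Suppose that on $[\eta_*,1]$ we can write
\begin{equation}\label{smooth}
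m=\tilde m+O(N^{-P}),\qquad|\partial_\eta^k\tilde m|\le C_kN^{(1-\varepsilon)(k+1)}\quad\text{for all }k .
\end{equation}
Take the $k$-th forward difference of $\tilde m-\sum_{p<P}N^{-p}m_p$ at $\eta_*$, with step $N^{-1+\varepsilon/2}$. It is $O(N^{1-k\varepsilon/2})$, hence $O(N^{-P})$ for large $k$. All its terms except the one at $\eta_*$ are $O(N^{-P})$, by \eqref{meso} with $\varepsilon/2$ in place of $\varepsilon$. So the expansion holds at $\eta_*$ too.

We verify \eqref{smooth} in two cases, using
\[
m=\int_0^\infty e^{-\zeta q}\hat\rho(q)\,dq,\qquad\hat\rho(q)=N^{-1}\E\tr e^{-iqH}.
\]

\paragraph{The case $W\ge N^{-1/2+\varepsilon}$.}
The mean of the diagonal entries of $H^{(1)}$ is Gaussian with variance $W^2/N$. It is independent of their deviations from the mean, and it shifts the whole spectrum rigidly. Hence $|\hat\rho(q)|\le e^{-W^2q^2/2N}$. This gives \eqref{smooth} with $\tilde m=m$, uniformly in $\eta_*$, and we let $\eta_*\to0$.

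\paragraph{The case $W<N^{-1/2+\varepsilon}$ and $|E|\ge N^{-(1-\alpha)/2+\varepsilon}$.}
Here $\kappa=1$. Adding $x$ to all diagonal entries of $H^{(2)}$ multiplies $\hat\rho$ by $e^{-iqx}$. Differentiate three times in $x$, putting the derivatives on the joint density of these entries. Derivatives of a stable density are integrable, so $|q|^3|\hat\rho(q)|\le CN^{3+3/\mu}$. Thus $\rho$ is continuous and $|\partial_\eta m|\le N^{C_0}$ for some $C_0$. It suffices to prove \eqref{smooth} with $\eta_*=N^{-C_0-P}$.

Represent each $H^{(2)}_{ij}$ as a sum of jumps $he^G$. The values $h$ form a Poisson process of intensity $N^{-1}e^{-\mu^2/2}\nu$, the marks $G$ are independent standard Gaussians, and the sum is the limit of symmetric truncations. This is the correct law because $\E e^{\mu G}=e^{\mu^2/2}$.

Call a jump large if $|h|>N^{-1/2}$. The number $\mathcal N$ of large jumps in the whole matrix is Poisson, with mean of order $N^{1+\alpha}$. Let $x$ be the average of their marks. Then
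\[
H=e^xH_>+H_<,
\]
where $H_>$ contains the large jumps with marks $G-x$, and $H_<$ contains the other jumps and $H^{(1)}$. Given $(\mathcal N,H_>,H_<)$ with $\mathcal N\ge1$, the variable $x$ is centred Gaussian with variance $1/\mathcal N$.

Let $\Xi$ be the small-jump matrix multiplied by $N^{(1-\alpha)/2}$. Its entries are symmetric, and their cumulant of order $2p$ is $C_pN^{-1-\alpha(p-1)}$. So all their even moments of positive order are $O(1/N)$. A connected graph with $e$ edges has at most $e+1$ vertices, so counting closed walks gives $\E\tr\Xi^{2p}\le C_pN$. Hence, with overwhelming probability, the operator norm of $\Xi$ is at most $N^\varepsilon/4$. Also $W\le N^{-\alpha/2}|E|$. Therefore
\[
\mathcal E=\{\|H_<\|_{\rm op}\le|E|/2,\ \ 1\le\mathcal N\le CN^{1+\alpha}\}
\]
has overwhelming probability. Put $\tilde m=N^{-1}\E[\mathbf 1_{\mathcal E}\tr M]$. Then $|m-\tilde m|\le\Prob(\mathcal E^c)/\eta_*=O(N^{-P})$.

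On $\mathcal E$, shift the contour of the $x$-integral to $x+i\theta$, where $|\theta|\le1$ and $\theta E<0$. The Hermitian part of $e^{-i\theta}(\zeta+ie^{x+i\theta}H_>+iH_<)$ is
\[
\eta\cos\theta+(H_<-E)\sin\theta\ \ge\ \eta\cos\theta+\tfrac12|E\sin\theta| .
\]
So no singularity is crossed. At $|\theta|=\mathcal N^{-1/2}$ the modulus of the Gaussian density has grown only by $e^{1/2}$, while
\[
\|M\|_{\rm op}\le C\sqrt{\mathcal N}/|E|\le CN^{1-\varepsilon}.
\]
Since $\partial_\eta^kM=(-1)^kk!\,M^{k+1}$, this proves \eqref{smooth}.

\subsection{Main result}

We have established the following.

\begin{theorem}
Fix $0<\mu<2$, $0<\varepsilon<1/2$ and $E_0<\infty$. There are functions $m_p(\zeta;\kappa,W)$, $p\ge0$, independent of $N$ and continuous on $\cK$ together with all their $\zeta$-derivatives, with the following properties. The bounds hold for every $P$ and all large $N$, uniformly in $\max(\kappa,W)=1$ and $|E|\le E_0$.
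\begin{enumerate}
\item[(a)] If $N^{-1+\varepsilon}\le\eta\le1$, then $\big|m-\sum_{p<P}N^{-p}m_p\big|\le C_PN^{-P}$.
\item[(b)] If $W\ge N^{-1/2+\varepsilon}$ or $|E|\ge N^{-(2-\mu)/4+\varepsilon}$, then the unsmoothed DoS satisfies
\[
\Big|\rho(E)-\sum_{p<P}N^{-p}\rho_p(E)\Big|\le C_PN^{-P},\qquad\rho_p(E)=\frac1\pi\re m_p(-iE).
\]
\item[(c)] The leading term is $m_0=J_0$, with $f$ the solution of \eqref{saddle} given by Lemma~\ref{lem:saddle}. The first correction is \eqref{F}.
\end{enumerate}
\end{theorem}

The case $P=1$ proves the formula of \cite{SFK} with error $O(1/N)$, in the range stated in (b). At $\gamma=1$ it strengthens the weak convergence of \cite{BAG,BDG}, for this ensemble, to pointwise convergence of densities with a rate.

\section{Corrections to single-parameter scaling}\label{sec:scaling}

We return to the original units, with fixed $W>0$. The order parameter of \cite{SFK} is $\tilde\rho(0)=N^{(1-\gamma)/\mu}\rho(0)$, and the length scale is $L=\ln N$. For $\gamma>1-\mu/2$ the theorem gives
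\begin{equation}\label{scaling}
\tilde\rho(0)=\sum_{p<P}e^{-pL}R_p(\xi)+O(e^{-PL}),\qquad\xi=W^{-1}e^{L(1-\gamma)/\mu},
\end{equation}
where $R_p(\xi)=\min(1,\xi)\,\rho_p(0;\xi)$. This has three consequences.
\begin{itemize}
\item The scaling of the order parameter in $L(1-\gamma)$, with the finite-size exponent $1$ found in \cite{SFK}, holds up to terms exponentially small in $L$. Each of these terms is $e^{-pL}$ times a function of $\xi$ alone.
\item At fixed $\xi$ there are no logarithms or fractional powers of $N$, although the matrix elements have infinite variance.
\item All $\rho_p$ are smooth in the reduced energy. A mobility edge at a fixed reduced energy therefore leaves no singularity in the mean DoS at any order in $1/N$.
\end{itemize}

\section{Limiting cases}\label{sec:limits}

\subsection{Pure L\'evy ensemble}

As a check, set $\mu=2$ and $W=0$ formally in \eqref{F}. Then $c_l=0$ for $l\ge1$, and $\beta=fI_1=2\kappa I_2=gm_0^2$. The bracket in \eqref{F} becomes $\frac12\ln(1+\beta)-\frac12\beta$. The GOE has twice the diagonal variance, which adds another $\kappa I_2=\beta/2$. We recover the known GOE correction $\frac12\partial_\zeta\ln(1+gm_0^2)$ \cite{VZ}.

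For $0<\mu<2$ and $W=\zeta=0$, the integrals are $I_j=\Gamma(j)/(\alpha f^j)$ and $J_j=\Gamma(j+1/\alpha)/(\alpha f^{j+1/\alpha})$. Hence $f^2=g/\alpha$, $\beta=1$ and $\partial_\zeta I_2=-J_0/(\alpha g)$. Equation \eqref{m1} gives
\begin{equation}\label{centre}
\frac{\rho_1(0)}{\rho_0(0)}=\frac1\alpha\Big[\frac12+\frac1{4\alpha}-\frac{\mathrm B(\frac12,\alpha)}{2^\mu}-\frac12\sum_{l\ge1}\frac{c_l^2}{l(l+1)(1+c_l)}\Big].
\end{equation}
For Cauchy matrices, $\mu=1$, we have $c_l=(-1)^l/(2l+1)$. Evaluating the series \eqref{spectrum} for $k_0$ at $x=1$ gives the first sum below. The second follows because $c_l/(1+c_l)$ equals $1/(2l+2)$ for even $l$ and $-1/(2l)$ for odd $l$:
\[
\sum_{l\ge1}\frac{c_l}{l(l+1)}=3-\pi,\qquad\sum_{l\ge1}\frac{c_l}{l(l+1)(1+c_l)}=1-\frac{\pi^2}8 .
\]
The sum in \eqref{centre} is their difference, so $\rho_1(0)/\rho_0(0)=-\pi^2/8$. By continuity of the coefficients,
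\begin{equation}\label{cauchy}
\rho(E)=\rho_0(E)\Big(1-\frac{\pi^2}{8N}+o(N^{-1})\Big),\qquad N^{-1/4+\varepsilon}\le|E|\to0 .
\end{equation}

\subsection{L\'evy-RP ensemble}

In the ergodic phase with $1-\mu/2<\gamma<1$, the reduced disorder tends to zero, but the theorem still applies at $E=0$. The relative correction to $\rho_0(0;\xi)$ is then $N^{-1}$ times \eqref{centre}, up to $o(N^{-1})$. For $\mu=1$ this is \eqref{cauchy} at the band centre itself.

For $\gamma>1$ and $W=1$ we have $\kappa=N^{1-\gamma}\to0$. Every term of $m_p$ with $p\ge1$ contains a factor $\kappa$. Also $v=O(\kappa^2)$, so \eqref{m1} becomes $m_1=gI_1J_1-\kappa J_2+O(\kappa^2)$. At $\zeta=0$ the integrals reduce to Gaussian moments. Taking $P>\gamma$ gives
\[
\rho(0)-\rho_0(0;\xi)=\frac{2^{(\mu-1)/2}(2^{\mu/2}-1)}{\pi}\,\Gamma\Big(\frac{\mu+1}2\Big)\,N^{-\gamma}\,\big(1+o(1)\big).
\]
This formula is the same in the fractal and localized phases. Its coefficient is positive, so $\rho_1(0;\xi)\ne0$ for all small $\xi>0$. Hence the uniform rate $1/N$ is optimal for every $\mu$.

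\section{Conclusion}\label{sec:concl}

The saddle-point formula for the DoS of L\'evy and L\'evy-RP matrices is the first term of a complete expansion in $1/N$, whose coefficients depend only on the reduced energy and on $\xi$. The fluctuation operator has the explicit eigenvalues $1+c_l\beta$. None of them vanishes on the real axis, and they determine the first correction \eqref{F}.

Two cases remain outside the theorem. For $\xi>N^{1/2-\varepsilon}$ and $|E|<N^{-(2-\mu)/4+\varepsilon}$, we have proved the expansion only after smoothing on the scale $N^{-1+\varepsilon}$. We have also used the exact stable law of the entries, as in \cite{SFK}. Other distributions with the same tail may produce additional, non-integer powers of $1/N$.

\end{document}
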